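# Calabi–Yau metrics with uniform accuracy over complex structure moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the cost of approximating Ricci-flat Calabi–Yau metrics by algebraic metrics depends on the complex structure. In every algebraic family, the degree needed to reach a fixed accuracy $\sigma$ is comparable to the squared diameter. For the one-parameter family of quintics this is $\log|\psi|$. Hence any model that outputs a Hermitian matrix of fixed degree has an error tending to the largest possible value as $\psi\to\infty$, however it is trained. We remove this obstruction by introducing a real exponent into the ansatz. At degree $k$ the new ansatz achieves $\sigma=O(k^{-b})$ for every $b<1/7$, uniformly over all smooth quintics in the family. We deduce that for each $\varepsilon>0$ a single finite network has $\sigma\le\varepsilon$ on the entire moduli space, arbitrarily close to the conifold and large complex structure points.

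## 1 Introduction

Normalized couplings and massive spectra in string compactifications depend on the Ricci-flat metric of a Calabi–Yau (CY) manifold. Moduli stabilization and the distance conjecture require this metric as a function of the moduli, often near the boundary of moduli space.

At a fixed complex structure the approximation problem is well studied. Algebraic metrics of degree $k$ converge to the Ricci-flat metric [1], and the best ones do so faster than any power of $k$ [2]. They have been computed to high accuracy [3, 4], recently with rigorous error bounds on the Fermat quartic [5].

Anderson, Gerdes, Gray, Krippendorf, Raghuram and Ruehle [6] introduced moduli-dependent approximations. Their networks map the quintic parameter $\psi$ to the Hermitian matrix of an algebraic metric of fixed degree. Trained on $|\psi|<100$ at $k=6$, they outperform Donaldson's algorithm up to $|\psi|\approx175$. The authors also observed that the error at fixed degree grows at large $|\psi|$. Later work provides software [7, 8] and fitted formulae for the moduli dependence [9, 10]. To our knowledge, none of these models has an error bound that holds across moduli space.

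There are also results on limits. Bergman kernels obey uniform estimates when the metrics do not collapse [11]. At large complex structure the metrics do collapse, and they are governed by a real Monge–Ampère equation [12, 13]. Closest to our work, Berglund, Hübsch, Jejjala, Mirjanić and Mishra [14, 15] determine the balanced matrices as $\psi\to\infty$ at fixed $k$. They show that letting $k\to\infty$ afterwards recovers the correct rescaled *potential*. We will see that the *metrics* are asymptotically as inaccurate as possible in this order of limits.

We measure accuracy by the standard quantity $\sigma\in[0,2)$ and prove the following.

- In any algebraic family of CY manifolds, algebraic metrics reach a given accuracy at a degree comparable to the squared diameter, and no earlier (Section 3). This covers, for example, all 101 moduli of the quintic.
- A *tempered* ansatz converges at a polynomial rate uniformly over the whole family studied in [6], in every dimension $n\geq2$ (Sections 4.1 and 4.2).
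- One finite network with input $(z,\psi)$ attains any prescribed accuracy on every smooth member of that family (Section 4.3).

Section 2 fixes notation and introduces the ansätze. Sections 3 and 4 contain the results, and Section 5 discusses their scope. Technical lemmas are proved in the appendices. We report no numerical experiments.

## 2 Approximating Ricci-flat metrics

### 2.1 The Monge–Ampère equation and accuracy measures

Let $X\subset\mathbb P^N$ be a connected projective manifold of dimension $n$ and degree $V$, with a nowhere vanishing holomorphic $n$-form $\Omega$. Let $\mu$ be the probability measure proportional to $\Omega\wedge\bar\Omega$. All Kähler forms below lie in $c_1(\mathcal O(1))$. By Yau's theorem [16], exactly one of them satisfies $J_{\rm CY}^n=V\mu$. It is Ricci-flat, and we write $D$ for its diameter. Bishop's inequality bounds $D$ below in terms of $n$.

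For a Kähler form $J$ put $\eta=J^n/(V\mu)$. Since $\int\eta\,d\mu=1$, the accuracy measure of [3, 6] can be written in three ways:

$$\sigma(J)=\int|1-\eta|\,d\mu=2\int(1-\eta)_+\,d\mu=2-2\int\min(1,\eta)\,d\mu .\tag{2.1}$$

The middle form shows that a lower bound for $J$ on most of $X$ is enough to make $\sigma$ small. In turn, $\sigma$ controls the error in the metric itself, with constants independent of the moduli.

**Lemma 1.** *If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $J$ relative to $J_{\rm CY}$, then*

$$\sigma(J)\le\int\sum_j|\lambda_j-1|\,d\mu\le2n\sqrt{\sigma(J)} .$$

*Proof.* The two forms are cohomologous, so $\int\sum\lambda_j\,d\mu=n$. The middle term therefore equals $2\int\sum(1-\lambda_j)_+d\mu$, which is at least $2\int(1-\eta)_+d\mu$. By the inequality of arithmetic and geometric means,

$$\int\sum_j(\sqrt{\lambda_j}-1)^2d\mu\le2n\int(1-\eta^{1/2n})\,d\mu\le n\sigma .$$

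Also $\int\sum(\sqrt{\lambda_j}+1)^2d\mu\le4n$, and Cauchy–Schwarz gives the upper bound. ∎

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the family and on chosen exponents, but never on $k$ or on the member of the family. The symbol $\asymp$ means equality up to such constants.

### 2.2 CY example: Dwork hypersurfaces

The family used in [6] is

$$X_\psi=\Big\{\sum_{j=0}^{n+1}z_j^{n+2}+\psi\prod_{j=0}^{n+1}z_j=0\Big\}\subset\mathbb P^{n+1}.\tag{2.2}$$

We take $n\ge2$, the quintic being $n=3$. The hypersurface is smooth except at the conifold values $(-\psi)^{n+2}=(n+2)^{n+2}$, where it has nodes.

Up to a null set, $X_\psi$ consists of $(n+2)!$ permuted copies of the chamber $1=z_0>|z_1|>\dots>|z_{n+1}|$. For large $|\psi|$ put

$$T=\log|\psi|,\qquad w_j=\log z_j=Ty_j+i\theta_j\quad(1\le j\le n).$$

We will use two simplices in $\mathbb R^n$, both of volume $1/(n!\,(n+1)!)$:

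$$P=\Big\{0>y_1>\dots>y_n>-1-\sum y_j\Big\},\qquad Q=\Big\{1-\sum m_j>m_1>\dots>m_n>0\Big\}.$$

For $y\in P$ write $\delta(y)=\operatorname{dist}(y,\partial P)$. The next lemma, proved in Appendix C, is a quantitative instance of the convergence of CY measures in [17].

**Lemma 2.** *For large $|\psi|$, the $w_j$ are coordinates on the chamber, and*

$$\mu=\big(1+O(1/T)\big)\frac{n!}{(n+2)(2\pi)^n}\,dy\,d\theta .\tag{2.3}$$

*Every $(y,\theta)$ with $y\in P$ and $\delta(y)\ge C/T$ occurs in the chamber. At these points $|z_{n+1}|\le Ce^{-2T\delta(y)}|z_n|$ and $|\partial z_{n+1}/\partial w_j|\le C$.*

By (2.3), these points make up a fraction $1-O(1/T)$ of the chamber.

### 2.3 Algebraic and tempered ansätze

Let $s$ be a basis of $H^0(X,\mathcal O(k))$, which has dimension $N_k\asymp k^n$. An *algebraic metric* of degree $k$ is

$$J_H=\frac{i}{2\pi}\partial\bar\partial K_H,\qquad K_H=\frac1k\log(s^\dagger Hs),\qquad H>0 .\tag{2.4}$$

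The best accuracy available at this degree is $\sigma_k(X)=\inf_H\sigma(J_H)$. One particular choice is the *Bergman metric* $J_k$. For it, $H=1$ and $s$ is orthonormal with respect to $\mu$ and the bundle metric whose Chern form is $kJ_{\rm CY}$.

A *tempered potential* of degree $k$ is

$$K=\frac1{\tau k}\log\sum_{\alpha=1}^M(s^\dagger H_\alpha s)^\tau,\qquad \tau>0,\quad H_\alpha>0 .\tag{2.5}$$

For $\tau=1$ this is (2.4). Under a change of patch, all the $K_{H_\alpha}$ shift by the same pluriharmonic function, and so does $K$. The complex Hessian of $K$ is a convex combination of the Hessians of the $K_{H_\alpha}$, plus a nonnegative covariance term. Thus (2.5) always defines a global Kähler metric in the right class, and needs no overlap or Kähler loss.

## 3 The degree needed by algebraic metrics

By an *algebraic family* we mean a smooth projective family $\mathcal X\subset\mathbb P^N\times B$ of CY $n$-folds over a quasi-projective variety $B$.

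**Theorem A.** *For every algebraic family there is a constant $C$ such that, for all members $X$ and all $k\ge1$,*

$$2-C\Big(\frac{k}{D^2}\Big)^{\frac1{8n}}\ \le\ \sigma_k(X)\ \le\ \sigma(J_k)\ \le\ C\Big(\frac{D^2}{k}\Big)^{\frac1{16n+4}} .\tag{3.1}$$

*In particular, for each $\varepsilon\in(0,2)$, the least $k$ with $\sigma_k(X)\le\varepsilon$ lies between $c_\varepsilon D^2$ and $C_\varepsilon D^2$.*

We first prove a cruder upper bound that holds for all CY manifolds. We then cover $X$ by products of cylinders, which gives both sides of (3.1).

### 3.1 A bound in terms of the diameter

Let $r(x)$ be the supremum of those $r$ for which the Ricci-flat metric has $|{\rm Rm}|\le r^{-2}$ and injectivity radius at least $r$ throughout $B(x,r)$. Appendix A proves the following two lemmas.

**Lemma 3.** *Let $0<a<1$. On any closed Ricci-flat manifold of real dimension $2n$, and for all $\rho,R>0$,*

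$$\operatorname{Vol}\big(\{r\le\rho\}\cap B(x,R)\big)\le C(n,a)\,R^{2n-a}\rho^a .$$

**Lemma 4.** *At every point $x$ we have $J_k\ge\big(1-C(n)/(\sqrt k\,r(x))\big)J_{\rm CY}$.*

Lemma 4 is a local form of Tian's peak section argument [1]. Cheeger and Naber [18] obtain a better exponent than Lemma 3, but with constants that depend on a lower volume bound. We need constants that survive collapse.

By (2.1) and Lemma 4,

$$\sigma(J_k)\le C\int\min\Big(1,\frac1{\sqrt k\,r}\Big)d\mu=C\int_0^1\mu\Big\{r\le\frac1{t\sqrt k}\Big\}dt .\tag{3.2}$$

Applying Lemma 3 with $R=D$ gives

$$\sigma(J_k)\le C(n,a)\,V^{-1}D^{2n-a}k^{-a/2}\qquad(0<a<1).\tag{3.3}$$

### 3.2 Covering by boxes

Fix an integer $A$. A *box* with sides $\ell_1,\dots,\ell_n\ge1$ is an open subset of $X$ with holomorphic coordinates $w_j=x_j+i\theta_j$, ranging over $0<x_j<\ell_j$ and $\theta_j\in\mathbb R/2\pi\mathbb Z$, such that:

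1. the density of $\mu$ in these coordinates varies by at most a factor $A$;
2. the graph of $(e^{w_1},\dots,e^{w_n})$ lies in an irreducible $n$-dimensional variety $Y\subset X\times(\mathbb P^1)^n$ of degree at most $A$.

We write $W$ for the $\mu$-measure of the box, $\ell=\max\ell_j$, and $\langle\cdot\rangle$ for the Lebesgue average over the box. Appendix B derives the following from semistable reduction.

**Lemma 5.** *For every algebraic family there are constants $A$ and $C$ with the following property. For each member $X$ and each $0<\epsilon<1$, all but measure $C\epsilon$ of $X$ is covered by at most $C\epsilon^{-n}$ boxes. Each box has $W\ge\epsilon^{n+1}$, and $\sum W\le C$.*

Write a Kähler form on a box as $J=\frac i{4\pi}\sum g_{j\bar l}\,dw_j\wedge d\bar w_l$. By condition 2, almost every coordinate cylinder lies in a curve of degree at most $A$, and so has area at most $A$. Hence

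$$\langle g_{j\bar j}\rangle\le A/\ell_j .\tag{3.4}$$

**Lemma 6.** *Every box satisfies*

$$cW^2D^2\le\ell\le CD^2/W .\tag{3.5}$$

*Moreover, outside a set of measure $\epsilon W$, it is covered by $C\ell^n$ balls of the Ricci-flat metric of radius $C/(\epsilon\sqrt\ell)$.*

The proof of (3.5) adapts the diameter estimates of Li and Tosatti [19].

*Proof.* Join two random points of the box by changing one real coordinate at a time. By (3.4), the expected length of this path is at most $C\sum\ell_j\langle\sqrt{g_{j\bar j}}\rangle\le C\sqrt\ell$. So some ball of radius $R=C\sqrt\ell$ has measure at least $cW$.

On the other hand, any ball of radius $R$ has measure at most $CR/D$. To see this, assume $R\le D/4$ and choose a point at distance $d\ge D/2$ from the centre. The ball lies in the annulus of radii $d\pm R$ about that point. By Bishop–Gromov, this annulus has measure at most $1-\big(\frac{d-R}{d+R}\big)^{2n}\le CR/D$. The first inequality in (3.5) follows.

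For the second, suppose $\ell=\ell_1$. Through $Y$, the function $x_1=\log|e^{w_1}|$ extends to a multivalued function on $X$ with at most $A$ branches. Split $(0,\ell)$ into $2A$ equal intervals. For one of them, the set where some branch takes a value in that interval has measure at most $1/2$. Let $\chi$ be the tent function of height one on this interval, and let $f$ be the sum of $\chi(x_1)$ over the branches.

Then $f$ vanishes on a set of measure at least $1/2$, and $f\ge1/2$ on a set of measure at least $cW$. So $\operatorname{Var}_\mu f\ge cW$. Integrating along the fibres of $e^{w_1}:Y\to\mathbb P^1$, which have degree at most $A$, gives

$$\int|\nabla f|^2d\mu\le C\int_Y i\,\partial\chi(x_1)\wedge\bar\partial\chi(x_1)\wedge J_{\rm CY}^{n-1}\le C\int\chi'(x)^2dx\le C/\ell .$$

The function $f$ is bounded and is locally Lipschitz off a divisor, which has zero capacity, so $f\in W^{1,2}(X)$. The first nonzero eigenvalue of the Laplacian is at least $c/D^2$ [20]. Therefore $W\le CD^2/\ell$.

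Finally, cut the $j$-th cylinder into equal rectangles with sides comparable to $h_j=\sqrt{\ell_j/\ell}$. This cuts the box into at most $C\prod\ell_j/h_j^2=C\ell^n$ cells. The path argument bounds the mean distance between two points of a cell, averaged over cells, by $C\sum h_j\ell_j^{-1/2}\le C/\sqrt\ell$. In each cell choose a centre whose mean distance to the cell is at most the average for that cell. Markov's inequality gives the covering. ∎

### 3.3 The lower bound

The obstruction is that holomorphic functions on a cylinder have integer frequencies.

**Lemma 7.** *An algebraic metric of degree $k$ satisfies $\langle\sqrt{g_{j\bar j}}\rangle\le C\sqrt k/\ell_j$ on every box.*

*Proof.* Restrict to a coordinate cylinder of area at most $A$, and write $g=g_{j\bar j}$. Line bundles on a cylinder are trivial, so $kK_H=\log\|f\|^2$ for a nowhere zero holomorphic vector $f(w)$. Put

$$\nu(x)=\frac12\int\partial_x\log\|f\|^2\,\frac{d\theta}{2\pi},\qquad\text{so that}\qquad\nu'(x)=k\int g\,\frac{d\theta}{2\pi}>0 .$$

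The total increase of $\nu$ is at most $kA$. The unit vector $e=f/\|f\|$ satisfies

$$e^\dagger\partial_\theta e=\tfrac i2\,\partial_x\log\|f\|^2,\qquad\|\partial_\theta e\|^2-|e^\dagger\partial_\theta e|^2=\tfrac12kg .$$

Fix $x$ and multiply $e$ by a periodic phase so that $e^\dagger\partial_\theta e$ becomes the constant $i\nu$. The second identity is unaffected. Expanding $e=\sum_{m\in\mathbb Z}e_me^{im\theta}$, we find

$$\sum\|e_m\|^2=1,\qquad\sum m\|e_m\|^2=\nu,\qquad\sum m^2\|e_m\|^2-\nu^2=\nu'/2 .$$

An integer-valued random variable with mean $\nu$ has variance at least $\{\nu\}(1-\{\nu\})$, where $\{\nu\}$ is the fractional part. Hence

$$\nu'\ge\operatorname{dist}(\nu,\mathbb Z).\tag{3.6}$$

This is a form of the known inequality between the length of a loop of quantum states and its geometric phase [21]. It follows that

$$\iint\sqrt{kg}\,\frac{d\theta}{2\pi}dx\le\int\sqrt{\nu'}\,dx\le\int\frac{d\nu}{\sqrt{\operatorname{dist}(\nu,\mathbb Z)}}\le Ck .$$

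Dividing by $\sqrt k\,\ell_j$ and averaging over cylinders proves the lemma. ∎

Now take any $H$ and the boxes of Lemma 5. On each box, Hadamard's inequality gives $\eta\le CW^{-1}\prod_j\ell_jg_{j\bar j}$. Apply Hölder's inequality, using Lemma 7 for the longest side and (3.4) for the others:

$$\langle\eta^{1/2n}\rangle\le CW^{-1/2n}\prod_j\Big\langle\sqrt{\ell_jg_{j\bar j}}\Big\rangle^{1/n}\le C\Big(\frac k{W\ell}\Big)^{1/2n}\le C\epsilon^{-3}\Big(\frac k{D^2}\Big)^{1/2n}.$$

The last step uses (3.5) and $W\ge\epsilon^{n+1}$. Since $\min(1,\eta)\le\eta^{1/2n}$, summing over the boxes in (2.1) gives

$$2-\sigma(J_H)\le C\epsilon+C\epsilon^{-3}(k/D^2)^{1/2n}.$$

For $k<D^2$, the choice $\epsilon=(k/D^2)^{1/8n}$ proves the left side of (3.1). For $k\ge D^2$ that bound is trivial.

### 3.4 The upper bound

Apply Lemma 3 with $a=1/2$ to each of the balls in Lemma 6. Within one box, the set $\{r\le\rho\}$ then has measure at most

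$$\epsilon W+C\ell^n(\epsilon\sqrt\ell)^{-2n+1/2}\rho^{1/2}\le\epsilon W+C\epsilon^{-2n}(\rho\sqrt\ell)^{1/2}.$$

There are at most $C\epsilon^{-n}$ boxes, and each has $\ell\le C\epsilon^{-n-1}D^2$. Therefore

$$\mu\{r\le\rho\}\le C\epsilon+C\epsilon^{-4n}(\rho D)^{1/2}.$$

Choosing $\epsilon=(\rho D)^{1/(8n+2)}$ gives $\mu\{r\le\rho\}\le C(\rho D)^{1/(8n+2)}$ for $\rho D<1$. The same bound is trivial for $\rho D\ge1$. Inserting it into (3.2) completes the proof of Theorem A. ∎

### 3.5 An example

Consider the family (2.2). For large $|\psi|$, Lemma 2 shows that a fixed cube compactly contained in $P$ defines a box with $\ell\asymp T$ and $W\asymp1$. So (3.5) gives $D^2\asymp T$, in agreement with [19].

Near the conifold values we use a theorem of Rong and Zhang [22]. Consider a polarized smoothing, with trivial relative canonical bundle, of a CY variety with canonical singularities. Then the Ricci-flat diameters are uniformly bounded, and so are the normalized Ricci-flat potentials relative to the Fubini–Study form. Nodes are canonical for $n\ge2$. Hence

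$$D^2\asymp\log(2+|\psi|)\quad\text{on all smooth }X_\psi .\tag{3.7}$$

**Corollary.** *Let $\psi\to\infty$. If $k/\log|\psi|\to0$, then $\sigma_k(X_\psi)\to2$. If $k/\log|\psi|\to\infty$, then $\sigma_k(X_\psi)\to0$.*

The loss of accuracy at large $|\psi|$ is therefore unavoidable for the ansatz (2.4). It affects balanced metrics, optimized metrics and every network $\psi\mapsto H$ of fixed degree. On the quintic, keeping $\sigma$ below any fixed value less than $2$ requires a matrix with at least $c(\log|\psi|)^6$ entries.

## 4 Uniform accuracy from tempered metrics

The proof of Lemma 7 suggests the remedy. The frequencies have to be spaced more finely as the cylinders grow, and the exponent $\tau$ in (2.5) does this without adding terms.

**Theorem B.** *Consider the family (2.2) with $n\ge2$.*

1. *Let $0<a<1$. For all $k\ge1$ and $|\psi|\ge C$, the potential (4.2) below satisfies*
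$$\sigma\le C\big(k^{-a}+1/\log|\psi|\big).$$
*It has $O(k^n)$ coefficients, which do not depend on $\psi$.*
2. *Let $0<b<1/(2n+1)$. For every $k\ge1$, every smooth $X_\psi$ carries a tempered potential of degree $k$, specified by $O(k^{2n})$ real numbers, with $\sigma\le Ck^{-b}$.*
3. *For every $\varepsilon>0$ there is one finite network $K(z,\psi)$, built from arithmetic, $\exp$, $\log$ and ReLU units, that defines a Kähler metric with $\sigma\le\varepsilon$ on every smooth $X_\psi$.*

By Lemma 1, each statement also bounds the $L^1$ distance to the Ricci-flat metric.

### 4.1 The potential at large complex structure

By Brenier's theorem [23] there is a convex function $v$ on $\bar Q$ whose gradient carries Lebesgue measure on $Q$ to Lebesgue measure on $P$. It depends only on $n$, up to a constant. Since both domains are convex, $v$ is smooth in $Q$, the map $\nabla v:Q\to P$ is a diffeomorphism, and $\det\nabla^2v=1$ [24, 25]. Collins and Tong [26, Theorem 1.1] prove that the transport potential between bounded convex domains with positive Dini continuous densities is $C^{1,\alpha}$ up to the boundary, for every $\alpha<1$. This applies to $v$ and to its Legendre transform.

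The use of real Monge–Ampère equations and optimal transport in this limit, and the reduction by permutation symmetry, come from [12, 13, 27].

Define

$$\Lambda_k=\Big\{m\in\big(\tfrac1k\mathbb Z_{\ge0}\big)^{n+2}:\ \sum_{j=0}^{n+1} m_j=1,\ \min_j m_j=0\Big\}.$$

This set has $O(k^n)$ elements. If $m^\downarrow$ is the decreasing rearrangement of $m$, then $(m^\downarrow_1,\dots,m^\downarrow_n)\in\bar Q$, and we write $v(m)$ for the value of $v$ there. Fix $\kappa\in(0,1)$ with $(2-\kappa)/(2+2\kappa)\ge a$, and put $\beta=k^{2-\kappa}$. Define

$$U(\xi)=\frac1\beta\log\sum_{m\in\Lambda_k}e^{\beta(m\cdot\xi-v(m))},\qquad\xi_j=\frac1{2T}\log\big(|z_j|^2+|\psi|^{-4}\|z\|^2\big).\tag{4.1}$$

Our potential is $K_\infty=2T\,U(\xi)$, a single log-sum-exp layer applied to $n+2$ features. Equivalently,

$$K_\infty=\frac1{\tau k}\log\sum_{m\in\Lambda_k}\Big[|\psi|^{-2kv(m)}\prod_j\big(|z_j|^2+|\psi|^{-4}\|z\|^2\big)^{km_j}\Big]^\tau,\qquad\tau=\frac\beta{2kT}.\tag{4.2}$$

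Each bracket contains the squared modulus of every degree $k$ monomial with a positive coefficient, so (4.2) has the form (2.5). Setting $\tau=1$ instead would give diagonal power laws of the kind found in [14, 15].

Appendix D proves the following bound on the Hessian $U_{jl}$ of $U$.

**Lemma 8.** *Suppose that $y=(\xi_j-\xi_0)_{j=1}^n$ lies in $P$ and that $\xi_{n+1}\le\xi_n-\delta/2$, where $\delta=\delta(y)$. Let $S$ be the Hessian of $v$ at $(\nabla v)^{-1}(y)$. Then for all $\zeta\in\mathbb C^{n+2}$,*

$$\sum_{j,l=0}^{n+1}U_{jl}\,\zeta_j\bar\zeta_l\ge\big(1-C\mathcal E(\delta)\big)\sum_{j,l=1}^n(S^{-1})_{jl}(\zeta_j-\zeta_0)\overline{(\zeta_l-\zeta_0)},$$

*where $\mathcal E(\delta)=\beta^{-1/2}\delta^{-1-\kappa}+e^{-c(k\delta)^\kappa}$.*

*Proof of Theorem B(1).* By symmetry it suffices to work in one chamber. Discarding a fraction $O(1/T)$ of it, we may assume that $y\in P$ and that $\delta=\delta(y)\ge C/T$ with $C$ large.

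On $P$ we have $|z_j|\ge e^{-T/2}$ for $j\le n$. Together with Lemma 2 this gives, for $1\le j\le n$,

$$\xi_j-\xi_0=y_j+O(e^{-3T}),\qquad\gamma_j:=2T\,\partial(\xi_j-\xi_0)=dw_j+O(e^{-3T}).$$

It also gives $\xi_{n+1}-\xi_n\le\frac1{2T}\log(Ce^{-4T\delta}+Ce^{-3T})\le-\delta$. So Lemma 8 applies, at a point whose distance from $\partial P$ is between $\delta/2$ and $2\delta$.

The $\xi_j$ are plurisubharmonic and the first derivatives of $U$ are nonnegative. Therefore

$$J\ge\frac{iT}\pi\sum U_{jl}\,\partial\xi_j\wedge\bar\partial\xi_l\ge\big(1-C\mathcal E(\delta)\big)\frac i{4\pi T}\sum(S^{-1})_{jl}\,\gamma_j\wedge\bar\gamma_l .$$

Now $\det S=1$ and $\frac i{4\pi T}dw_j\wedge d\bar w_j=dy_j\wedge d\theta_j/2\pi$. Comparing with (2.3), where $V=n+2$, we obtain

$$\eta\ge1-C\mathcal E(\delta)-C/T .$$

The distribution of $\delta$ on $P$ has bounded density. Hence (2.1) gives

$$\sigma\le\frac CT+C\int_0^1\min\big(1,\mathcal E(\delta)\big)\,d\delta\le C\Big(\frac1T+\beta^{-1/(2+2\kappa)}+\frac1k\Big).$$

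By the choice of $\kappa$, this is the claimed bound. ∎

### 4.2 The whole moduli space

*Proof of Theorem B(2).* Let $T_*=C_0k^{1/(2n+1)}$ with $C_0$ large. If $|\psi|\ge e^{T_*}$, use (4.2) with $a=1/2$. Part (1) gives $\sigma\le Ck^{-1/(2n+1)}$.

If $|\psi|<e^{T_*}$, use the Bergman metric, which is (2.5) with $M=\tau=1$. By (3.3) and (3.7), for any $a<1$,

$$\sigma(J_k)\le C\,T_*^{\,n-a/2}k^{-a/2}\le C\,k^{\frac{n-a/2}{2n+1}-\frac a2}.$$

As $a\to1$ the exponent tends to $-1/(2n+1)$. ∎

### 4.3 A single network

*Proof of Theorem B(3).* By part (1), we can fix $k$ and $R$ so that $K_\infty$ has $\sigma\le\varepsilon/n$ for $|\psi|\ge R$. By (3.3) and (3.7), we can fix $k'$ so that $\sigma(J_{k'})\le\varepsilon/2n$ on all smooth $X_\psi$ with $|\psi|\le R+1$.

The defining polynomial in (2.2) is monic in $z_0$. So the degree $k'$ monomials not divisible by $z_0^{n+2}$ form a basis of sections for every $\psi$. In this basis, the function $(\psi,H)\mapsto2\int(1-\eta)_+d\mu$ is continuous for $H>0$, including at the conifold values. Indeed, the integrand is bounded and is continuous away from the nodes. Near a node, $|\Omega|^2$ is comparable to $|z|^{-2}$ times the Euclidean volume of a quadric, so a ball of radius $\rho$ has measure $O(\rho^{2n-2})$ uniformly in $\psi$.

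It follows that each $\psi_0$ with $|\psi_0|\le R$ is the centre of a disc on which one constant matrix $H$ gives $\sigma\le\varepsilon/n$. If $X_{\psi_0}$ is smooth, take its Bergman matrix. If $\psi_0$ is a conifold value, the bound on potentials quoted in Section 3.5 makes the nearby Gram matrices uniformly comparable to the Fubini–Study ones. The nearby Bergman matrices thus stay in a compact set of positive matrices, and we take any limit of them as $\psi\to\psi_0$.

Choose finitely many such discs $|\psi-\psi_j|<\rho_j$ covering $|\psi|\le R$, with potentials $K_j$. Put

$$\chi_j=(\rho_j^2-|\psi-\psi_j|^2)_+,\qquad\chi_\infty=(|\psi|^2-R^2)_+,\qquad K=\frac{\chi_\infty K_\infty+\sum\chi_jK_j}{\chi_\infty+\sum\chi_j},$$

where $|\psi|$ is replaced by $\max(|\psi|,R)$ inside $K_\infty$. This is a finite network.

On each $X_\psi$ it gives a convex combination $\sum p_jJ^{(j)}$ of Kähler forms, each having $\sigma\le\varepsilon/n$. Concavity of $\det^{1/n}$ gives

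$$(1-\eta)_+\le n(1-\eta^{1/n})_+\le n\sum p_j(1-\eta^{(j)})_+ .$$

Integrating, we find $\sigma\le\varepsilon$. ∎

## 5 Conclusions and future directions

The moduli-dependent approximations of [6] were demonstrated numerically on a bounded range of $\psi$. We have shown what is needed to extend them to the whole moduli space with a guaranteed error:

- The algebraic ansatz needs degree $k\asymp D^2$ in every algebraic family. No fixed degree works once the diameter is unbounded.
- On the Dwork family, the tempered ansatz reaches accuracy $\varepsilon$ everywhere with a number of coefficients that is polynomial in $1/\varepsilon$ and independent of $\psi$.
- For $\log|\psi|\ge C/\varepsilon$, it is enough to use $\varepsilon^{-n-o(1)}$ fixed coefficients, obtained from one transport problem between two simplices.

These results have limits. They concern $L^1$ errors, the constants are not explicit, and we do not expect the exponents in (3.1) and Theorem B(2) to be sharp. Theorem B(3) asserts that a network exists. It does not bound the number of discs used or show that training finds the weights. The lower bound in Theorem A applies to algebraic metrics, and not to networks that output a general potential or metric. We have not treated the $SU(3)$-structure metrics of [6].

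It would be natural to make $\tau$ a trainable output and to test the ansatz numerically. It also remains to extend Theorem B to general families, where cylinders of several different lengths may call for several exponents.

## A The regularity scale

### A.1 Proof of Lemma 3

We use a covering argument of Federer type, based on the following facts. Let $Z$ be a pointed Gromov–Hausdorff limit of complete Ricci-flat $2n$-manifolds.

- If the sequence collapses, $Z$ has Hausdorff dimension at most $2n-1$ [28, §3].
- Otherwise, the singular set of $Z$ has dimension at most $2n-2$. Near any regular point, $r$ is bounded below along the sequence, by volume convergence and Anderson's regularity theorem [28, §§5–7], [29].

Put $d=2n-a>2n-1$. We claim that there is $\epsilon_0(n,a)>0$ such that every set $\{r\le\epsilon_0R\}\cap B(x,R)$ is covered by finitely many balls of radii $R_i\le R/2$ with $\sum R_i^d\le R^d$.

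If not, rescale to $R=1$ and take counterexamples with $\epsilon_0\to0$. Along a subsequence the manifolds converge to some $Z$, and the sets converge to a compact subset $\Sigma\subset Z$. In the noncollapsed case $\Sigma$ contains no regular point. So in both cases $\Sigma$ has zero $d$-dimensional Hausdorff measure. Cover it by finitely many balls of radii $R_i/2$, with $R_i\le1/2$ and $\sum R_i^d\le1$. Far along the sequence, the corresponding balls of radii $R_i$ cover the original sets. This is a contradiction.

Now apply the claim repeatedly to every ball of radius at least $\rho/\epsilon_0$. After finitely many steps, $\{r\le\rho\}\cap B(x,R)$ is covered by balls with $R_i<\rho/\epsilon_0$ and $\sum R_i^d\le R^d$. By Bishop's inequality, their total volume is at most $C\sum R_i^{2n}\le C\rho^aR^d$. ∎

### A.2 Proof of Lemma 4

Put $R=\sqrt k\,r(x)$, which we may assume to be large. Curvature and injectivity radius bounds for a Kähler–Einstein metric give holomorphic charts of uniform size with uniform derivative bounds [30, Proposition 1.2]. We rescale such a chart to the metric $2\pi kJ_{\rm CY}$. This gives coordinates $|z|<cR$ centred at $x$, and a frame of $\mathcal O(k)$ of squared norm $e^{-\varphi}$, with

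$$\big|\varphi-|z|^2\big|\le C|z|^3/R\le|z|^2/2 .$$

Rescaling $\mu$ does not change $J_k$, so we take its density to be $1+O(|z|/R)$, with values between $1/2$ and $2$.

Represent sections by functions $f$ in this frame. For an orthonormal basis $f_\alpha$ we have $\partial_1\bar\partial_1\log\sum|f_\alpha|^2=M_1/M_0$ at the origin, where

$$M_0=\sup\frac{|f(0)|^2}{\|f\|^2},\qquad M_1=\sup_{f(0)=0}\frac{|\partial_1f(0)|^2}{\|f\|^2}.$$

This is seen by choosing a basis in which only one element is nonzero at the origin.

On the chart, the mean value property gives $f(0)\int e^{-|z|^2}=\int fe^{-|z|^2}$. Since $\int e^{\varphi-2|z|^2}(1+O(|z|/R))=\pi^n+O(1/R)$, Cauchy–Schwarz yields $M_0\le\pi^{-n}(1+C/R)$.

Next cut off the functions $1$ and $z_1$ in the region $cR/2<|z|<cR$. The resulting smooth sections have squared norm $\pi^n+O(1/R)$, and their $\bar\partial$-derivatives have norm $O(e^{-cR^2})$. Since the Ricci curvature vanishes, Hörmander's estimate makes them holomorphic with corrections of norm $O(e^{-cR^2})$. The corrections are holomorphic on $|z|<1$, so their 1-jets at the origin are equally small.

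Subtracting an exponentially small multiple of the first section from the second makes the second vanish at the origin. Thus $M_1\ge\pi^{-n}(1-C/R)$. The direction $\partial_1$ was arbitrary, so the lemma follows. ∎

## B Constructing the boxes

We prove Lemma 5. By induction on $\dim B$, it suffices to treat a dense open subset $B_0$ of an irreducible base. Choose $B_0$ smooth and so small that the family over it has a nowhere vanishing algebraic relative $n$-form $\Omega$.

We apply the semistable reduction theorem of Adiprasito, Liu and Temkin [31] to the projective closure of the family. It provides an alteration of the base and a modification of the pulled-back family, both smooth and projective, with these properties:

- the fibres over $B_0$ are unchanged;
- in étale local coordinates the map is $t_i=\prod_{j\in I_i}z_j$, for disjoint blocks of indices $I_i$;
- the locus not lying over $B_0$ is contained in the coordinate hyperplanes.

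By compactness, and after rescaling coordinates, finitely many charts $|z_j|\le e^n$ have unit polydiscs that cover the total space. Fix one chart and one fibre over $B_0$. Coordinates in one-element blocks are constant on the fibre and can be ignored.

On the fibre, $\Omega$ equals a unit of the chart times a Laurent monomial $\prod z_j^{a_j}$ times $\bigwedge d\log z_j$, where one index from each block is omitted in the wedge product. In each block, eliminate a coordinate with the smallest exponent. This leaves $n$ coordinates with integer exponents $a_j\ge0$. A coordinate belonging to no block has $a_j\ge1$, because $\Omega$ is holomorphic on the fibres.

Put $x_j=-\log|z_j|$ and $T_i=-\log|t_i|$. The part of the fibre in the unit polydisc is given by

$$x_j>0,\qquad\sum_{j\in I_i}x_j<T_i\quad\text{for all }i,$$

where the sums run over the remaining coordinates. The density of $\mu$ is a constant multiple of $e^{-2\sum a_jx_j}$, up to uniformly bounded factors. Call $j$ *long* if $a_j=0$ and *short* otherwise. We discard two sets, estimating their size in the probability measure with this density.

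1. We discard points with $x_j>1/\epsilon$ for some short $j$. Given the other coordinates, $x_j$ has a truncated exponential distribution. So $\Pr(x_j>t)\le e^{-2t}$, and the loss is $O(\epsilon)$.
2. For each block with a long coordinate and $\epsilon T_i>1$, we discard points with $\sum_{I_i}x_j>(1-n\epsilon)T_i$. The short coordinates of the block sum to more than $T_i/2$ with probability $O(1/T_i)=O(\epsilon)$. Otherwise the long ones are uniform on a simplex of size at least $T_i/2$. The loss is again $O(\epsilon)$.

Now lay down a grid with mesh $\max(1,\epsilon T_i)$ for long $j\in I_i$ and mesh $1$ for short $j$. Up to a null set, the remaining points lie in at most $C\epsilon^{-n}$ cells. On each of these cells $\sum_{I_i}x_j<T_i+n$, so the cell lies in the larger polydisc.

The density varies by a bounded factor on each cell. The coordinates come from finitely many algebraic charts of the total space, so their graphs over the fibres have bounded degree. Hence the cells are boxes, with a uniform $A$.

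Dropping the boxes with $W<\epsilon^{n+1}$ loses measure $O(\epsilon)$. Boxes from one chart are disjoint, so $\sum W$ is at most the number of charts. ∎

## C The CY measure at large $\psi$

We prove Lemma 2. Given $1>|z_1|>\dots>|z_n|>0$, put

$$\Gamma=\psi z_1\cdots z_n,\qquad\varrho=|\Gamma z_n|,\qquad f=1+\sum_{j=1}^nz_j^{n+2},\qquad F(\zeta)=\zeta^{n+2}+\Gamma\zeta .$$

Points of the chamber are the solutions of $F(z_{n+1})=-f$ with $|z_{n+1}|<|z_n|$. On the disc $|\zeta|\le|z_n|$ we have $|\zeta|^{n+1}\le|\Gamma/\psi|$, and so $F'=\Gamma(1+O(1/|\psi|))$. Thus $F$ is injective there, and its image lies between the discs of radii $\varrho/2$ and $2\varrho$. The $w_j$ are therefore coordinates on the chamber, and the residue form is

$$\Omega=\frac{\psi\,dz_1\wedge\dots\wedge dz_n}{F'(z_{n+1})}=\big(1+O(1/|\psi|)\big)\,dw_1\wedge\dots\wedge dw_n .$$

A solution exists if $\varrho>2(n+1)$, and only if $|f|\le2\varrho$. The region $\varrho>e^{-l}$ is given by $\operatorname{Re}w\in(T+l)P$. So the slab $e^{-l-1}<\varrho\le e^{-l}$ has volume $O((T+l)^{n-1})$.

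For $l\ge2$, a solution in this slab has $|f|\le2e^{-l}<1/2$, which forces $|z_1|^{n+2}\ge1/2n$. With all other real coordinates fixed, $\theta_1$ is then confined to a set of measure $O(e^{-l})$. Summing over $l$, the chamber has Lebesgue volume $(2\pi T)^n\operatorname{vol}P+O(T^{n-1})$ in the $w$-coordinates. Its $\mu$-measure is $1/(n+2)!$, which gives (2.3).

Finally, for $y\in P$ we have $\varrho=e^{T(1+\sum y_j+y_n)}\ge e^{2T\delta(y)}$, so a solution exists when $\delta(y)\ge C/T$. The defining equation gives $|\Gamma z_{n+1}|\le n+2$, and hence $|z_{n+1}/z_n|\le(n+2)/\varrho$. The derivative $\partial z_{n+1}/\partial w_j=-\big((n+2)z_j^{n+2}+\Gamma z_{n+1}\big)/F'$ is bounded because $|F'|\ge\varrho/2\ge1$. ∎

## D The Hessian of the tempered potential

We prove Lemma 8. Let $m_*=(\nabla v)^{-1}(y)$, and put

$$E(m)=v(m)-v(m_*)-y\cdot(m-m_*),\qquad q(m)=\tfrac12(m-m_*)^{\mathsf T}S(m-m_*).$$

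### D.1 Quadratic approximation

We first show that there is $h\ge c\delta^{2+\kappa}$ such that

$$\{q\le h\}\subset Q,\qquad|E-q|\le\frac{q^{3/2}}{2\sqrt h}\ \text{ on }\{q\le h\},\qquad S\le C\delta^{-\kappa}.\tag{D.1}$$

Fix $\alpha<1$. The map $\nabla v$ is an $\alpha$-Hölder homeomorphism $\bar Q\to\bar P$. So $Q$ contains the ball of radius $2\rho$ about $m_*$, where $\rho=c\delta^{1/\alpha}$.

The Legendre transform of $v$ is $C^{1,\alpha}$, so for all $y'\in P$,

$$E(m)\ge(m-m_*)\cdot(y'-y)-C|y'-y|^{1+\alpha}.$$

For $|m-m_*|=\rho$, take $y'-y$ in the direction of $m-m_*$ and of length $c\rho^{1/\alpha}<\delta$. This gives $E(m)\ge h_0:=c\rho^{1+1/\alpha}$. We also have $E\le C|m-m_*|^{1+\alpha}$. Hence the section $\{E<h_0\}$ lies between the balls of radii $c\rho^{1/\alpha}$ and $\rho$ about $m_*$.

Normalize this section by an affine map and apply the interior estimates of Pogorelov and Calabi for $\det\nabla^2v=1$ [25]. They show, with dimensional constants, that the section is comparable to the ellipsoid $\{q<h_0\}$, and that $|E-q|\le Cq^{3/2}/\sqrt{h_0}$ for $q\le ch_0$. In particular $S\le Ch_0\rho^{-2/\alpha}\le C\rho^{1-1/\alpha}$. Taking $h$ to be a small multiple of $h_0$ and $\alpha$ close to $1$ proves (D.1).

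### D.2 Laplace's method

The left side of the inequality in Lemma 8 equals $\beta\operatorname{Var}(m\cdot\zeta)$, where $m\in\Lambda_k$ has probability proportional to $e^{\beta(m\cdot\xi-v(m))}$. It is nonnegative, so we may assume that $\mathcal E(\delta)$ is small. Put $\epsilon=\beta^{-1/2}\delta^{-1-\kappa}$. Then $\beta h\ge c/\epsilon^2$.

Call $m$ *sorted* if $m=m^\downarrow$. Sorted points correspond to $\bar Q\cap\frac1k\mathbb Z^n$. Their weights are proportional to $e^{-\beta E}$, and they satisfy $m\cdot\zeta=\zeta_0+\sum_{j=1}^nm_j(\zeta_j-\zeta_0)$.

Use the variable $t=\sqrt\beta\,S^{1/2}(m-m_*)$, so that $\beta q=|t|^2/2$. Inside $\{q\le h\}$, (D.1) bounds $\big|\beta E-|t|^2/2\big|$ by both $C\epsilon|t|^3$ and $|t|^2/4$. Outside, we have $|t|\ge c/\epsilon$, and convexity gives $\beta E\ge c|t|/\epsilon$. Hence, for all $t\in\mathbb R^n$,

$$\big|\mathbf 1_{\bar Q}\,e^{-\beta E}-e^{-|t|^2/2}\big|\le C\epsilon\,e^{-c|t|}.\tag{D.2}$$

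In the variable $t$, the lattice has a fundamental cell of diameter at most $C\sqrt{\beta\delta^{-\kappa}}/k=C(k\delta)^{-\kappa/2}$. So every nonzero vector of the dual lattice has length at least $c(k\delta)^{\kappa/2}$. By Poisson summation, the Riemann sums for the Gaussian moments of order at most two have error $O(e^{-c(k\delta)^\kappa})$. Combined with (D.2), this shows that the covariance of $t$, conditioned on $m$ being sorted, is the identity up to $O(\mathcal E(\delta))$.

It remains to bound the weight of the unsorted points. The gaps $\xi_j-\xi_{j+1}$ are all at least $\delta/2$. By the rearrangement inequality, the weight of $m$ is at most that of $m^\downarrow$. Each sorted point has at most $(n+2)!$ rearrangements. There are two cases.

- Points with $q(m^\downarrow)>h/4$ have total probability $O(\epsilon)$, by (D.2).
- If $q(m^\downarrow)\le h/4$, then (D.1) places $m^\downarrow$ at distance at least $c\sqrt{h\delta^\kappa}\ge c\delta^{1+\kappa}$ from $\partial Q$. Its consecutive entries therefore differ by at least $c\delta^{1+\kappa}$. An unsorted $m$ has an adjacent inversion, so $(m^\downarrow-m)\cdot\xi\ge c\delta^{2+\kappa}$. Its weight is thus at most $e^{-c/\epsilon^2}$ times that of $m^\downarrow$.

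So $m$ is sorted with probability $1-O(\epsilon)$. The lemma now follows from

$$\operatorname{Var}(m\cdot\zeta)\ge\Pr(\text{sorted})\,\operatorname{Var}(m\cdot\zeta\mid\text{sorted}).\qquad∎$$
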